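\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Matching for generalised $\beta$-transformations and\\ random walks on the conjugates of Salem numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We translate matching for the maps $x\mapsto\beta x+\alpha \pmod 1$, where $\beta$ is a Salem number of degree $2k+2$, into the return to the origin of a deterministic walk in $\C^k$. We prove that far from the origin this walk has the covariance of a non-degenerate Brownian motion. As an application, for every Salem number of degree at least six, matching fails on a set of parameters $\alpha$ of positive Lebesgue measure. In particular matching is not prevalent for Lehmer's number, which answers a question of Bruin, Carminati and Kalle.
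\end{abstract}

\section{Introduction}

This paper relates the parameter space of a family of piecewise linear maps to a random walk in Euclidean space, and uses the transience of the walk to show that the bifurcation set of the family has positive measure.

For a fixed slope $\beta>1$, the \emph{generalised $\beta$-transformations} are the maps
$$T_\alpha:[0,1]\to[0,1),\qquad T_\alpha(x):=\beta x+\alpha \pmod 1 .$$
One says that $T_\alpha$ has \emph{matching} if $T_\alpha^n(0)=T_\alpha^n(1)$ for some $n\ge1$. The invariant density is then a step function, although in general there is no Markov partition. The \emph{bifurcation set} is
$$\EE_\beta:=\{\alpha\in[0,1)\ :\ T_\alpha \text{ does not have matching}\}.$$
Other conventions at the discontinuities change this set by countably many points.

For $\alpha$-continued fractions the analogous set has measure zero \cite{CT}. Bruin, Carminati and Kalle \cite{BCK} proved that $\EE_\beta$ has measure zero when $\beta$ is a quadratic Pisot number or the tribonacci number (see also \cite{BK}), and this is now known for all multinacci numbers (see \cite{SLD}, \cite{DH}). In such cases matching is called \emph{prevalent}.

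Matching was also found in \cite{BCK} for some \emph{Salem numbers}, i.e.\ algebraic integers $\beta>1$ whose other conjugates lie in the closed unit disk, with at least one on its boundary. One of them is Lehmer's number $1.17628\ldots$, the largest root of
$$x^{10}+x^9-x^7-x^6-x^5-x^4-x^3+x+1,$$
and whether matching is prevalent for it is left open in (\cite{BCK}, Section 2). To our knowledge, prevalence has not been decided for any Salem number. Our main result decides it in all degrees except four.

\begin{theorem}\label{mth}
If $\beta$ is a Salem number of degree at least $6$, then $\EE_\beta$ has positive Lebesgue measure. In particular, matching is not prevalent for Lehmer's number.
\end{theorem}

Our reformulation of matching resembles that of Bonanno, Carminati, Isola and Tiozzo \cite{BCIT}. They describe the non-matching parameters as those whose orbit avoids a hole, and then read the digits of that orbit in a different numeration system, where the survivor set becomes a familiar object. Their change of numeration is Minkowski's question mark function. Ours is Galois conjugation: if $\beta$ has degree $2k+2$, we read the kneading sequences of $T_\alpha$ in the bases $\omega_1,\dots,\omega_k$, the conjugates of $\beta$ on the upper unit semicircle. The difference $T^n_\alpha(1)-T_\alpha^n(0)$ becomes a walk in $\C^k$, and $\EE_\beta$ becomes the event that this walk never returns to the origin (Section \ref{bif}). Theorem \ref{mth} is thus a counterpart of P\'olya's theorem in dimension $2k\ge4$. Random walks in the space of conjugates were used by Boyd \cite{Bo} as a heuristic model for the expansion of $1$ in a Salem base.

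The difficulty is that the orbits of $0$ and $1$ are driven by the same parameter. Each of them separately behaves like a Brownian motion, but two coupled Brownian motions can meet almost surely in any dimension. In Section \ref{walks} we show that the two orbits decorrelate when the walk is far from the origin. The steps are the following:
\begin{enumerate}
\item[(i)] the walk has some variance in every direction, because $\beta$ is not a Pisot number (Sections \ref{periods} and \ref{ellip});
\item[(ii)] by a maximum principle, it cannot concentrate on a sparse set of sites (Section \ref{maxp});
\item[(iii)] the sites at which the two orbits are correlated form a sparse set (Section \ref{two}).
\end{enumerate}
The use of a maximum principle for this purpose follows Lawler's work on balanced random environments \cite{La}. In Section \ref{main} we deduce that the walk is transient. A monodromy argument in parameter space then excludes the possibility that it is almost always absorbed before travelling far.

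As consequences, the invariant density has infinitely many jumps for a set of parameters of positive measure, and carries in base $\beta$ can propagate forever with positive probability (Section \ref{cons}).

We do not settle the case of degree four, where the experiments of \cite{BCK} suggest that matching is prevalent. The results of Section \ref{walks} hold in that case too. However, the walk is then planar, and our error terms are too weak to decide recurrence in this critical dimension.

\section{Preliminaries}\label{prelim}

Throughout, $\beta$ is a Salem number of degree $2k+2$, $k\ge1$, with conjugates $\beta^{\pm1},\omega_1^{\pm1},\dots,\omega_k^{\pm1}$, where $|\omega_j|=1$. The $\omega_j$ are multiplicatively independent, as one sees by applying to a relation an automorphism which sends $\omega_j$ to $\beta$. Hence every power $\beta^q$, $q\geq1$, is a Salem number of the same degree. We shall use the following classical theorem (\cite{Sa}, Chapter I): \emph{if $b>1$ is algebraic and $\mathrm{dist}(\xi b^m,\Z)\to0$ for some real $\xi\ne0$, then $b$ is a Pisot number.}

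We regard $\C^k$ as a ring with coordinatewise operations, containing $\R$ diagonally, and put $\omega:=(\omega_1,\dots,\omega_k)$. The real scalar product on $\C^k$ is $\ip\cdot\cdot$. The constants $C,c>0$ and $\theta\in(0,1)$ may change from line to line. For an interval $I$ we put $\rho_I:=1_I/|I|$. The norm $\|f\|_{BV}$ of a function on $[0,1)$ is the total variation of its extension by zero to $\R$. The parameter $\alpha$, and translates of such functions, are taken modulo $1$.

We write $T=T_\alpha$. The \emph{digits} of $x$ are the integers $u(T^ix)$, where $u(x):=\lfloor\beta x+\alpha\rfloor$. The transfer operator is
$$\LL f(y)=\LL_\alpha f(y):=\beta^{-1}\sum_{x\in[0,1),\ Tx=y}f(x).$$
It is $\LL_0$ followed by a rotation, so $\LL_\alpha f$ is jointly continuous in $\alpha$ and $f\in L^1$.

\subsection{Segments}

\begin{definition}
A \emph{segment} is a pair $(I,d)$, where $I$ is a non-degenerate interval, $d\in\R$, and both $I$ and $I+d$ are contained in $[0,1]$.
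\end{definition}

Given $\alpha$ and a segment, let $x$ be uniformly distributed in $I$. Let $\FF_n$ be the partition of $I$ into intervals according to the first $n$ digits of $x$ and of $x+d$; we ignore atoms which are points. If $J_n$ is the atom containing $x$, set
$$I_n:=T^n(J_n),\qquad d_n:=T^n(x+d)-T^n(x).$$
Given $\FF_n$, the number $d_n$ is constant and $T^nx$ is uniform in $I_n$. So the process starts afresh from the segment $(I_n,d_n)$.

The same construction can be made in parameter space. Let $\alpha$ be uniform in $[0,1)$, let $\FF_n^*$ be the partition according to the first $n$ digits of $0$ and of $1$, and put
$$d_n^*(\alpha):=T^n_\alpha(1)-T^n_\alpha(0).$$
By induction, the atoms of $\FF_n^*$ are intervals on which $d_n^*$ is constant and $T^n_\alpha(0)$ is affine with slope $s_n:=(\beta^n-1)/(\beta-1)$. For $n\ge1$ let $I_n^*$ be the image of the atom under this affine map. Then $(I_n^*,d_n^*)$ is a segment.

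The following is a growth lemma of the usual kind. We need it to be uniform in $\alpha$.

\begin{lemma}\label{growth}
There are $C_0\ge1$ and $\theta_0<1$, depending only on $\beta$, such that for all $j\ge0$ and $n\ge1$
$$\E\,|I_j|^{-1}\le C_0\big(\theta_0^j|I|^{-1}+1\big),\qquad
\E\big[\,|I^*_{n+j}|^{-1}\mid\FF_n^*\big]\le C_0\big(\theta_0^j|I_n^*|^{-1}+1\big),$$
$$\|\LL^jf\|_{BV}\le C_0\big(\theta_0^j\|f\|_{BV}+\|f\|_1\big).$$
\end{lemma}

\begin{proof}
Fix $j$. At a point $x$ separating two atoms of $\FF_j$ there is $i\le j$ such that $\beta^ix+s_i\alpha$ or $\beta^i(x+d)+s_i\alpha$ belongs to a finite set which depends only on $j$. Hence there is $\delta_j>0$ such that an interval of length $\delta_j$ contains at most $2j$ such points. So there are at most $(2j+1)(1+|I|/\delta_j)$ atoms. Each contributes $\beta^{-j}/|I|$ to the expectation, whence
$$\E\,|I_j|^{-1}\le(2j+1)\beta^{-j}\big(|I|^{-1}+\delta_j^{-1}\big).$$
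Choose $j$ with $(2j+1)\beta^{-j}<1$ and iterate. The argument in parameter space is the same, since $\alpha$ is an affine function of $x\in I_n^*$ with slope in $(0,1]$, and $s_{n+j}/s_n\ge\beta^j$.

For $d=0$ the first inequality gives $\|\LL^j1_I\|_{BV}\le2|I|\,\E|I_j|^{-1}\le 2C_0(\theta_0^j+|I|)$. The last inequality follows, with a larger $C_0$, by writing a non-negative $f$ as $\int_0^\infty1_{\{f>t\}}\,dt$.
\end{proof}

In particular $\LL^n1\le C$ and $\E|I_n^*|^{-1}\le C$ for all $n\geq 1$. We fix $\eta:=1/(4C_0)$. If $\theta_0^n\le|I|$, then
\begin{equation}\label{long}
\PP(|I_n|<t)\le2C_0t,\qquad \PP(|I_n|\ge\eta)\ge\tfrac12,\qquad \|\LL^n\rho_I\|_{BV}\le3C_0 .
\end{equation}
Put $\lambda_n:=\log(2/|I_n|)$. For every $p<\infty$ we have $\|\lambda_n\|_p\le C_p\lambda_0$ for all $n$, and $\|\lambda_n\|_p\le C_p$ if $\theta_0^n\le|I|$.

\subsection{Transfer operators and martingales}

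Each $T_\alpha$ has a unique absolutely continuous invariant probability measure (\cite{LY}; see \cite{BCK}, Section 1). The spectral decomposition of Hofbauer and Keller \cite{HK} therefore reads as follows. There are $q\ge1$ and probability densities $h_i\in BV$, $i\in\Z/q\Z$, such that the sets $\{h_i>0\}$ are essentially disjoint, $\LL h_i=h_{i+1}$, and
\begin{equation}\label{spec}
\Big\|\LL^nf-\sum_ic_i(f)h_{i+n}\Big\|_{BV}\le C\theta^n\|f\|_{BV}.
\end{equation}
The $c_i$ are positive functionals with sum $\int f$. If $f$ vanishes outside $\{h_i>0\}$, then $c_{i'}(f)=0$ for $i'\neq i$. Here $q$, $C$ and $\theta$ depend on $\alpha$, but the next bound does not.

\begin{lemma}\label{resolvent}
The operators $(1-r\omega_j^{-1}\LL_\alpha)^{-1}$ are bounded on $BV$, uniformly in $\alpha$, $j$ and $r\in[0,1]$.
\end{lemma}

\begin{proof}
They exist by \eqref{spec}, as $\omega_j$ is not a root of unity. If they are unbounded, there are $z_n=r_n/\omega_j\to z$, $\alpha_n\to\alpha$ and $f_n$ with $\|f_n\|_{BV}=1$ and $f_n-z_n\LL_{\alpha_n}f_n\to0$ in $BV$. Then $f_n-z_n^i\LL_{\alpha_n}^if_n\to0$ for every $i$, so Lemma \ref{growth} gives $\liminf\|f_n\|_1>0$. By Helly's theorem a subsequence converges in $L^1$ to a non-zero $f\in BV$ with $f=z\LL_\alpha f$. This is impossible.
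\end{proof}

Define $F_n:[0,1]\to\C^k$, and the \emph{walk} $S_n$ of a segment $(I,d)$, by
$$F_n(x):=\sum_{i<n}\omega^{-i-1}T^ix,\qquad S_n:=F_n(x+d)-F_n(x)=\sum_{i<n}\omega^{-i-1}d_i .$$
We approximate these sums by martingales, in the manner of Gordin \cite{Go}. For $f\in BV$ let $\Phi(f)\in\C^k$ have coordinates $\int_0^1x\,[(\omega_j-\LL)^{-1}f](x)\,dx$. For every $n$ we have $\Phi(f)=\int F_nf+\omega^{-n}\Phi(\LL^nf)$, so the two lemmas above give
\begin{equation}\label{phi}
|\Phi(f)|\le C\big((n+1)\|f\|_1+\theta_0^n\|f\|_{BV}\big).
\end{equation}
In particular $|\Phi(\rho_I)|\le C\log(2/|I|)$. Since $\Phi$ is linear,
$$A_n:=\Phi(\rho_{J_n}),\qquad B_n:=\Phi(\rho_{J_n+d}),\qquad
M_n:=B_n-A_n=S_n+\omega^{-n}\Phi(\rho_{I_n+d_n}-\rho_{I_n})$$
are $\FF_n$-martingales. Given $\FF_n$, the later increments of $S$ and $M$ are those of the segment $(I_n,d_n)$, multiplied by $\omega^{-n}$.

\begin{lemma}\label{mart}
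Uniformly in $\alpha$ and in the segment:
\begin{enumerate}
\item[(a)] $|A_n-F_n(x)|+|B_n-F_n(x+d)|+|M_n-S_n|\le C\lambda_n$; in particular $|\E S_n|\le C\lambda_0$;
\item[(b)] each of these six processes $Y_n$ satisfies $\|Y_{n+m}-Y_n\|_p\le C_p(\sqrt m+\lambda_0)$ for $2\le p<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $A_n=\int F_n\rho_{J_n}+\omega^{-n}\Phi(\rho_{I_n})$, and the oscillation of $F_n$ on $J_n$ is bounded. The same holds for $B_n$, which gives (a). After time $C\lambda_0$ the increments of the martingales are therefore bounded in $L^p$, and Burkholder's inequality applies. Before that time we use that the increments of $F_n$ are bounded. With (a), this proves (b).
\end{proof}

\section{The bifurcation set}\label{bif}

\subsection{The dictionary}

For $d\in\Z[\beta]$ let $d'\in\R$ and $d^c\in\C^k$ be its images under $\beta\mapsto\beta^{-1}$ and $\beta\mapsto\omega$. Set
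$$\zeta(d):=\frac{d^c-d}{\omega-\beta}\in\C^k,\qquad
\Lambda:=\Big\{d\in\Z[\beta]\ :\ |d|\le1,\ |d'|\le\frac{\beta(\beta+1)}{\beta-1}\Big\}.$$
We call $|\zeta(d)|$ the \emph{height} of $d$. Note that $d_0^*=1$ belongs to $\Lambda$ and has height zero.

\begin{lemma}\label{dict}
\begin{enumerate}
\item[(a)] If $(I,d)$ is a segment with $d\in\Lambda$, then $d_n\in\Lambda$ for all $n$, and
$$\zeta(d_{n+1})=\omega\zeta(d_n)+d_n,\qquad \zeta(d_n)=\omega^n(\zeta(d)+S_n).$$
The numbers $d_n^*$ also lie in $\Lambda$ and satisfy the same recursion.
\item[(b)] $\alpha\in\EE_\beta$ if and only if $\zeta(d_n^*(\alpha))\ne0$ for all $n\ge1$.
\item[(c)] Distinct $d,\tilde d\in\Lambda$ satisfy $|d-\tilde d|\ge c\,(1+|\zeta(d)-\zeta(\tilde d)|)^{-2k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This follows from $d_{n+1}=\beta d_n-\epsilon_n$, where $\epsilon_n\in\Z$ and $|\epsilon_n|\le\beta+1$.

(b) If $\zeta(d)=0$, then all coordinates of $d^c$ equal the real number $d$. So $d$ has the same image under $\beta\mapsto\omega_1$ and $\beta\mapsto\omega_1^{-1}$, whence $d'=d$. All conjugates of $d$ are then equal, and $d\in\Z$. Finally, $|d_n^*|<1$ for $n\ge1$.

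(c) The norm of $d-\tilde d$ is a non-zero integer. (This is Garsia's separation argument \cite{Ga}.)
\end{proof}

\subsection{From parameter space to phase space}

An atom of $\FF^*_n$ determines $\alpha$ up to $O(\beta^{-n})$, so the parameter can be frozen for almost $n$ further steps. Comparisons of this type are standard; see for instance \cite{Sc}.

\begin{lemma}\label{freeze}
Let $(I,d)$ be the segment of an atom of $\FF_n^*$, and let $\alpha_*$ belong to the atom. The conditional law of $(d^*_{n+j})_{j\le N}$ on the atom, and the law of $(d_j)_{j\le N}$ for $(I,d)$ under $T_{\alpha_*}$, differ in total variation by at most $C\beta^{N-n}/|I|$.
\end{lemma}

\begin{proof}
Couple the two processes by $x=T^n_\alpha(0)$. Let $y$ be $x$ or $x+d$. As long as the digits of $y$ under $T_\alpha$ and $T_{\alpha_*}$ agree, its $j$-th iterates differ by $s_j|\alpha-\alpha_*|\le C\beta^{j-n}$. A first disagreement at step $j$ thus forces $T_{\alpha_*}^jy$ to lie within $C\beta^{j-n}$ of $0$ or $1$. As $\LL^j1\le C$, such $y$ form a set of measure at most $C\beta^{j-n}$. Now sum over $j\le N$.
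\end{proof}

\begin{corollary}\label{eight}
$\|\zeta(d_n^*)\|_8\le C\sqrt n$.
\end{corollary}

\begin{proof}
Let $N\le n/2$ and $Y:=\omega^{-N}\zeta(d^*_{n+N})-\zeta(d_n^*)$, so that $|Y|\le Cn$. The atoms with $|I_n^*|<n^{-8}$ have total measure $O(n^{-8})$. On the others, Lemmas \ref{freeze} and \ref{mart} give $\E[|Y|^8\mid\FF_n^*]\le Cn^4$. Hence $\|\zeta(d^*_{n+N})\|_8\le\|\zeta(d^*_n)\|_8+C\sqrt n$, and the claim follows by summing a geometric series.
\end{proof}

\section{From pairs of orbits to random walks}\label{walks}

In this section we compute the covariance of the walk of a segment of large height (Theorem \ref{homog}). To leading order it is the same as if the two orbits were independent.

\subsection{The variance of a single orbit}

\begin{lemma}\label{single}
For each $\alpha$ there is a quadratic form $Q_\alpha(e)=\sum_j\sigma_j^2|e_j|^2$ on $\C^k$, with all $\sigma_j>0$, such that
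$$\lim_{\ell\to\infty}\frac1\ell\int\ip e{F_\ell}^2\rho=Q_\alpha(e),$$
uniformly over unit vectors $e$ and over probability densities $\rho$ in bounded subsets of $BV$.
\end{lemma}

\begin{proof}
First let $x$ have density $h_i$. The mean of $T^nx$, and the covariance of $T^nx$ and $T^{n+l}x$, are $q$-periodic in $n$. The covariance is $O(\theta^l)$ by \eqref{spec}. If $|z|=1$ and $z$ is not a root of unity, then $z^n$ times a periodic sequence has bounded partial sums. Expanding the products of coordinates $F_\ell^{(j)}$ and using multiplicative independence, we get $\E F_\ell=O(1)$ and
$$\E\,F_\ell^{(j)}F_\ell^{(j')}=O(1),\qquad
\E\,F_\ell^{(j)}\overline{F_\ell^{(j')}}=2\sigma_j^2\,\ell\,\delta_{jj'}+O(1)$$
for some $\sigma_j\ge0$. Changing $i$ only shifts $n$, so $\sigma_j$ does not depend on $i$. For general $\rho$, discard the first $\lceil\log^2\ell\rceil$ terms of $F_\ell$ and apply \eqref{spec}.

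Suppose that $\sigma_j=0$, and put $w=\omega_j$ and $h=\frac1q\sum h_i$. Then $F^{(j)}_\ell$ is bounded in $L^2(h)$, and $wF^{(j)}_{\ell+1}=x+F^{(j)}_\ell\circ T$. A weak limit $g_0$ of the Ces\`aro means satisfies $wg_0=x+g_0\circ T$. So $g:=(\beta-w)g_0+x$ satisfies
\begin{equation}\label{cob}
g\circ T=wg+\alpha-u\qquad\text{a.e.\ on }\{h>0\}.
\end{equation}
Take a segment $(I,0)$ such that $h$ is bounded away from zero on $I$. By \eqref{cob}, the variance of $g$ on $I_n$ equals its variance on $J_n$, which tends to zero in probability by martingale convergence. By \eqref{long} and compactness, $g$ is a.e.\ constant on some interval $J$ on which $h>0$ a.e. If $\beta^n|J|>1$, then $T^n$ is not injective on any subset of $J$ of full measure. By \eqref{cob} we obtain $x\ne y$ with $T^nx=T^ny$ and
$$\sum_{i<n}\big(u(T^ix)-u(T^iy)\big)w^{n-1-i}=0 .$$
The same identity then holds with $\beta$ in place of $w$. It gives $x=y$, a contradiction.
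\end{proof}

\subsection{Absence of almost periods}\label{periods}

We now show that small translations cannot leave the sums $F_n$ nearly invariant. We magnify the interval to obtain a translation flow, and apply Pisot's theorem to its spectrum, much as one does for self-similar tilings \cite{So}.

\begin{lemma}\label{noperiod}
Let $\alpha_i\to\alpha$, let $(I^i,\delta_i)$ be segments with $|I^i|\ge\eta/2$ and $0\ne\delta_i\to0$, and let $v_i$ be unit vectors. Define $n_i$ by $1\le\beta^{n_i}|\delta_i|<\beta$, and let $S^i$ be the walk of $(I^i,\delta_i)$ under $T_{\alpha_i}$. Then
$$\sup_L\ \limsup_{i\to\infty}\ \E\,\ip{v_i}{S^i_{n_i+L}-S^i_{n_i}}^2=\infty .$$
\end{lemma}

\begin{proof}
Let $q$ be as in \eqref{spec} for $\alpha$, let $h$ be any one of the densities there, and put $\hat T=T_\alpha^q$ and $b=\beta^q$.

\emph{Step 1: a Hilbert space.} For $g\in BV$, $s\in\R$, $l\in\Z$ and large $n$, set
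$$[g,s,l]_n(x):=g\big(\hat T^{n+l}(x+b^{-n}s)\big).$$
Outside a set of measure $O(|s|b^{-n})$ we have $[g,s,l]_{n+1}=[g,s,l]_n\circ\hat T$. Since $h$ is $\hat T$-invariant, the scalar product in $L^2(h)$ of $[g,s,l]_n$ and $[\tilde g,\tilde s,\tilde l]_n$ converges, with error $O((|s|+|\tilde s|)b^{-n})$. The limit defines a Hilbert space generated by the symbols $[g,s,l]$. We identify $g$ with $[g,0,0]$. The formulas
$$V_t[g,s,l]:=[g,s+t,l],\qquad U[g,s,l]:=[g,s/b,l+1]$$
define unitary operators; for $V_t$ this is because translation of $h$ is continuous in $L^1$. We have $Ug=g\circ\hat T$ and $V_tU=UV_{bt}$. Comparison with $n=0$ gives
\begin{equation}\label{high}
\|V_tg-g\|^2\le C|t| .
\end{equation}
Thus $V_t$ is strongly continuous. Write $V_t=\int e^{2\pi it\tau}\,d\Pi(\tau)$, and let $\pi_m$ be the spectral projection on $\{b^m\le|\tau|<b^{m+1}\}$. Then $\pi_{m+1}U=U\pi_m$.

\emph{Step 2: frequency localisation.} We claim that if $\int gh=0$, then
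\begin{equation}\label{bands}
\Pi(\{0\})g=0,\qquad\|\pi_mg\|\le C\theta^{|m|}\quad(m\in\Z).
\end{equation}
For $m\ge0$, average \eqref{high} over $t\in[0,b^{-m}]$. For the low frequencies let $0<\delta<1$ and $t=\delta b^n$. Comparison with level $n$ gives
$$\Big\|\frac1t\int_0^tV_sg\,ds\Big\|^2\le C\delta+C\int_0^1h(x)\,\Big|\frac1\delta\int_x^{x+\delta}g(\hat T^ny)\,dy\Big|\,dx .$$
As $h\in BV$, replacing $h(x)$ by $h(y)$ inside the inner integral costs $O(\delta)$. By \eqref{spec}, the right side is therefore at most $C(\delta+\theta^n/\delta)$. Take $\delta=\theta_1^n$ with $\max(\theta,1/b)<\theta_1<1$. Then $t$ grows exponentially in $n$, and the spectral mass of $g$ in $\{|\tau|\le1/(2t)\}$ decays exponentially. This proves \eqref{bands}.

\emph{Step 3: Pisot's theorem.} Fix a unit vector $e$ and $s\ne0$. Put $e_n:=\omega^{qn}e$ and $g^v:=\ip v{F_q-\int F_qh}$ for $v\in\C^k$. The vector
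$$G_L:=\sum_{n<L}U^ng^{e_n}$$
is $\ip e{F_{qL}}$ minus its mean, and the mean is bounded. So $\|G_L\|\to\infty$ by Lemma \ref{single}. We claim that
\begin{equation}\label{unb}
\sup_L\|(V_s-1)G_L\|=\infty .
\end{equation}
By \eqref{bands}, $\Psi(v):=\sum_{l\in\Z}U^l\pi_{-l}\,g^{\omega^{ql}v}$ defines a real-linear map into the range of $\pi_0$, and
$$U^{-m}\pi_mG_L=\Psi(e_m)+O(\theta^m+\theta^{L-m})\qquad(0\le m<L).$$
The other values of $m$ contribute $O(1)$ to $\|G_L\|^2$. Hence $\Psi(e_m)\neq0$ for some $m$.

Suppose that \eqref{unb} fails. Then $\sum_{m\ge0}\|(V_{b^ms}-1)\Psi(e_m)\|^2<\infty$. Choose a measure dominating the spectral measures of all the vectors $\Psi(v)$. The density at $\tau$ of the spectral measure of $\Psi(v)$ is a non-negative quadratic form $w_\tau(v)$. So there is $\tau\ne0$ such that $w_\tau(e_m)$ does not vanish for all $m$, and
$$\sum_{m\ge0}w_\tau(e_m)\,\kappa_m^2<\infty,\qquad\text{where }\kappa_m:=\mathrm{dist}(b^ms\tau,\Z).$$
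The function $z\mapsto\prod_{j=0}^{2k+1}w_\tau(ze_j)$ on the torus $\{|z_1|=\dots=|z_k|=1\}$ is a product of non-zero real-analytic functions, hence is non-zero. Rotation by $\omega^q$ is minimal on this torus. So there is a set of $m$ with bounded gaps on which $w_\tau(e_{m+j})\ge c$ for $0\le j\le2k+1$. Along this set, $\max_{0\le j\le 2k+1}\kappa_{m+j}\to0$. Since $b$ is an algebraic integer of degree $2k+2$, we have $\kappa_{m+2k+2}\le C\max_{0\le j\le2k+1}\kappa_{m+j}$ for every $m$. Therefore $\kappa_m\to0$, and $b$ is a Pisot number. This contradiction proves \eqref{unb}.

\emph{Step 4: passage to the limit.} By Lemma \ref{growth} and Helly's theorem, along a subsequence we have $\beta^{n_i}\delta_i\to s\ne0$, $\omega^{n_i}v_i\to e$, and
$$\rho_{i,n}:=\LL_{\alpha_i}^{\,n_i-qn}\rho_{I^i}\longrightarrow\rho_n\quad\text{in $L^1$, for every }n\geq 0.$$
The $\rho_n$ are bounded in $BV$ and $\LL_\alpha^q\rho_{n+1}=\rho_n$. By \eqref{spec}, they are all equal to one convex combination of the $q$ cyclic densities. We choose $h$ among these so that $\rho_n\ge h/q$.

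Since $\LL^j1\le C$, the first $n_i-qn$ digits of $x$ and $x+\delta_i$ agree outside a set of measure $O(b^{-n})$. Hence, up to an error $O(L^2b^{-n})$, the expectation $\E\ip{v_i}{S^i_{n_i+qL}-S^i_{n_i}}^2$ equals
$$\int\big\langle\omega^{n_i}v_i,\ F_{qL}\big(T^{qn}(x+b^{-n}\beta^{n_i}\delta_i)\big)-F_{qL}(T^{qn}x)\big\rangle^2\rho_{i,n}(x)\,dx,$$
where $T$ and $F$ refer to $\alpha_i$. Let $i\to\infty$, using bounded convergence, and then $n\to\infty$. The lower limit is at least $\frac1q\|(V_s-1)G_L\|^2$, and \eqref{unb} completes the proof.
\end{proof}

\subsection{Ellipticity}\label{ellip}

\begin{proposition}\label{elliptic}
There are $c,R_0>0$ with the following property. For every $\alpha$, every segment $(I,d)$ with $|I|\ge\eta$ and $d\in\Lambda$ of height $R\ge R_0$, every unit vector $e$ and every $L\ge\log^2R$,
$$\E\,\ip e{M_L-M_0}^2\ge c .$$
\end{proposition}

\begin{proof}
Otherwise there is a sequence of examples with $R\to\infty$ along which $\alpha$ converges and $\gamma:=\E\ip e{M_L-M_0}^2\to0$. Let $K\to\infty$ along the sequence, so slowly that
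$$\beta^K\gamma\le\eta,\qquad K\le\log R,\qquad R\min_{j,\ 1\le n\le K}|\omega_j^n-1|>2\sqrt k\,K .$$
For each $n\le K$ with $\theta_0^n\le\eta$, use \eqref{long} to pick one atom of $\FF_n$ with $|I_n|\ge\eta$. For the rest of the proof, $(I_n,d_n)$ denotes its segment and $S^{(n)}$ the walk of this segment. The atom has probability at least $\eta\beta^{-n}$, so the conditional variance of $\ip e{M_L-M_n}$ on it is at most $1$. By Lemma \ref{mart}(a),
\begin{equation}\label{bounded}
\E\,\ip{\omega^ne}{S^{(n)}_{m+l}-S^{(n)}_m}^2\le C\qquad\text{whenever }m+l\le L-K .
\end{equation}

By the pigeonhole principle there are $n\ne\tilde n$ such that $J:=I_n\cap I_{\tilde n}$ has length at least $\eta/2$, while $\delta:=d_{\tilde n}-d_n$ and $\omega^{\tilde n}-\omega^n$ tend to zero. By Lemma \ref{dict}(a), $\zeta(\delta)$ is within $2\sqrt k\,K$ of $(\omega^{\tilde n}-\omega^n)\zeta(d)$. So $\delta\ne0$, and Lemma \ref{dict}(c) gives $|\delta|\ge cR^{-2k}$. The integer $m$ defined by $1\le\beta^m|\delta|<\beta$ is thus $O(\log R)$.

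The walk $S'$ of the segment $(J+d_n,\delta)$ satisfies $S'(x+d_n)=S^{(\tilde n)}(x)-S^{(n)}(x)$. For each fixed $l$ we eventually have $m+l\le L-K$, and then \eqref{bounded} gives
$$\E\,\ip{\omega^ne}{S'_{m+l}-S'_m}^2\le C+Cl^2|\omega^{\tilde n}-\omega^n|^2,$$
with $C$ independent of $l$. This contradicts Lemma \ref{noperiod}.
\end{proof}

\subsection{A maximum principle}\label{maxp}

The next lemma is a version for discrete martingales of Krylov's estimate (\cite{Kr}, Chapter 2; see \cite{KT} for difference operators). The proof uses the method of sliding paraboloids, as in \cite{Sav}. What matters for us is that the dependence on $b$ is polynomial.

\begin{lemma}\label{krylov}
Let $(X_i)_{0\le i\le n}$ be a martingale in $\R^D$ with respect to finite partitions $\mathcal G_i$, with $\mathcal G_0$ trivial and $X_0=0$. Put $\Delta_i=X_{i+1}-X_i$. Let $b\ge1$, and let $E_i$ be $\mathcal G_i$-measurable events. Suppose that for all $i<n$:
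\begin{enumerate}
\item[(a)] $\E[\,|\Delta_i|^2\mid\mathcal G_i]\le b^2$;
\item[(b)] on $E_i$, $\E[\,|\ip e{\Delta_i}|\mid\mathcal G_i]\ge1/b$ for all unit vectors $e$;
\item[(c)] the values of $X_i$ on $E_i$ are covered by $K$ sets of diameter at most $1/(2b)$.
\end{enumerate}
Then
$$\Big(\frac1n\sum_{i<n}\PP(E_i)\Big)^{D+1}\le C_D\,b^{2D}\,K\,n^{-D/2}.$$
\end{lemma}

\begin{proof}
Assume $\mu:=\sum_{i<n}\PP(E_i)>0$. Put $a:=\mu/(4nb^2)$ and $W_i:=\E[\sum_{i\le j<n}1_{E_j}\mid\mathcal G_i]$. For $p\in\R^D$ with $|p|\le b\sqrt n$, let
$$H_i(p):=\max\big(W_i-a|X_i-p|^2\big),$$
and let $v_i(p)$ be an atom of $\mathcal G_i$ where the maximum is attained. The variable $Y_{i,p}:=H_{i+1}(p)-W_{i+1}+a|X_{i+1}-p|^2$ is non-negative, and by (a)
\begin{equation}\label{deficit}
0\le\E[Y_{i,p}\mid v_i(p)]\le H_{i+1}(p)-H_i(p)+1_{E_i}(v_i(p))+ab^2 .
\end{equation}
Call $i$ \emph{active} for $p$ if $H_i(p)-H_{i+1}(p)>ab^2$. In that case \eqref{deficit} shows that $v_i(p)\subset E_i$, that $\E[Y_{i,p}\mid v_i(p)]\le1$, and that $H_i(p)-H_{i+1}(p)\le1+ab^2$. Since $H_0(p)\ge3\mu/4$ and $H_n(p)\le0$, every $p$ has at least $\mu/2$ active indices.

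Let $i$ be active for $p$ and $\tilde p$. Suppose that the values $y,\tilde y$ of $X_i$ on $v_i(p),v_i(\tilde p)$ satisfy $|y-\tilde y|\le1/(2b)$. We have $Y_{i,\tilde p}-Y_{i,p}=\varphi(X_{i+1})$, where $\varphi$ is affine with gradient $w=2a(p-\tilde p)$. So the negative part $\varphi(X_{i+1})^-$ has mean at most $1$ on $v_i(p)$, and the positive part $\varphi(X_{i+1})^+$ has mean at most $1$ on $v_i(\tilde p)$. By (b), both parts of $\ip w{\Delta_i}$ have mean at least $|w|/(2b)$ on these atoms. Therefore
$$\varphi(y)^+\ge\frac{|w|}{2b}-1,\qquad\varphi(\tilde y)^-\ge\frac{|w|}{2b}-1 .$$
If $|w|>4b$, this gives $\varphi(y)-\varphi(\tilde y)>|w|/(2b)$, which is impossible. Hence $|p-\tilde p|\le2b/a$.

By (c), each $i$ is thus active for a set of $p$ of volume at most $C_DK(b/a)^D$. Integrating over $p$, we get $\mu\,(b\sqrt n)^D\le C_D\,nK(b/a)^D$. Substituting the value of $a$ gives the claim.
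\end{proof}

\subsection{The variance of two orbits}\label{two}

Fix a parameter $\alpha_0$ and write $Q=Q_{\alpha_0}$. Note that $Q(\omega e)=Q(e)$. We first treat most real differences $d$, over a short time.

\begin{lemma}\label{good}
For every $\varepsilon>0$ there is a neighbourhood $\mathcal U$ of $\alpha_0$ such that for all large $m$ and all $\alpha\in\mathcal U$ there is a set $\BB_m\subset[-1,1]$ with the following properties:
\begin{enumerate}
\item[(a)] the $\beta^{-2m}$-neighbourhood of $\BB_m$ has measure at most $C_pm^{-p}$, for every $p$;
\item[(b)] if $(I,d)$ is a segment with $|I|\ge m^{-1/10}$ and $d\notin\BB_m$, then for all unit vectors $e$
$$\big|\E\ip e{M_m-M_0}^2-2mQ(e)\big|\le\varepsilon m .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $M=B-A$. We treat the squares first. Fix a large $\ell$. By Lemma \ref{single} and the continuity of $F_\ell\in L^2$ in $\alpha$, there is $\mathcal U$ such that
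$$\Big|\int\ip e{F_\ell}^2\rho-\ell Q(e)\Big|\le\varepsilon\ell/10$$
for all $\alpha\in\mathcal U$, all unit $e$, and all probability densities with $\|\rho\|_{BV}\le3C_0$. For $n\ge C\log m$, \eqref{long} applies, and Lemma \ref{mart} gives
$$\E\ip e{A_{n+\ell}-A_n}^2=\int\ip{\omega^ne}{F_\ell}^2\,\LL^n\rho_I+O(\sqrt\ell).$$
Martingale increments are orthogonal. So $\E\ip e{A_m-A_0}^2$ is within $\varepsilon m/4$ of $mQ(e)$, if $\ell$ and then $m$ are large. The same holds for $B$.

For the cross term, divide $[0,m)$ into at most $\sqrt m$ blocks of length $O(\sqrt m)$, and let $Y_i$ be the increment of $F$ over the $i$-th block. By orthogonality and Lemma \ref{mart},
\begin{equation}\label{cross}
\big|\E\,\ip e{A_m-A_0}\ip e{B_m-B_0}\big|\le\frac{G(d)}{|I|}+Cm^{3/4}\log m,
\end{equation}
where, with the real tensor product,
$$G(d):=\int_0^1Z(x,x+d)\,dx,\qquad Z(x,y):=\Big|\sum_iY_i(x)\otimes Y_i(y)\Big| .$$
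Apply Lemma \ref{mart} to the segment $([0,1],0)$. Up to errors bounded in $L^p$, the $Y_i(x)$ are martingale differences of $L^p$-norm $O(m^{1/4})$. For fixed $y$, Burkholder's inequality gives
$$\|Z(\cdot,y)\|_p\le C_p\,m^{1/4}\Big(\sum_i|Y_i(y)|^2\Big)^{1/2}+C_p\sum_i|Y_i(y)| .$$
Taking the $L^p$-norm in $y$, we get $\|G\|_p\le\|Z\|_p\le C_pm^{3/4}$.

Set $\BB_m:=\{d:G(d)>m^{4/5}\}$. Then (b) follows from \eqref{cross}. By Lemma \ref{growth}, $T^n$ has $O(\beta^n)$ branches, hence variation $O(\beta^n)$. So $G$ is Lipschitz with constant $Cm\beta^m$, and the neighbourhood in (a) lies in $\{G>m^{4/5}-1\}$. Markov's inequality gives (a), since $p$ is arbitrary.
\end{proof}

The walk only visits the countable set $\Lambda$, so a bound on Lebesgue measure says nothing about it directly. The maximum principle shows that it nevertheless avoids $\BB_m$ most of the time.

\begin{theorem}\label{homog}
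For every $\varepsilon>0$ there are a neighbourhood $\mathcal U$ of $\alpha_0$ and $R_0>0$ with the following property. Let $\alpha\in\mathcal U$, let $(I,d)$ be a segment with $d\in\Lambda$ of height $R\ge R_0$ and $|I|\ge R^{-2}$, and let $N=\lfloor R^{3/2}\rfloor$. Then for all unit vectors $e$
$$\big|\E\ip e{S_N}^2-2NQ(e)\big|\le\varepsilon N .$$
\end{theorem}

\begin{proof}
Take $\mathcal U$ and $\BB_m$ from Lemma \ref{good} with $\varepsilon/2$, and put
$$m:=\lfloor\tfrac12\log_\beta R\rfloor,\qquad L:=3\lceil\log^2R\rceil,\qquad r:=\sqrt N\log R .$$
All estimates below are uniform as $R\to\infty$. We claim that
\begin{equation}\label{avoid}
\frac1N\sum_{n<N}\PP(d_n\in\BB_m)\longrightarrow0 .
\end{equation}
Call the time $n<N$ \emph{regular} if $|S_n|\le r$ and $|I_j|\ge R^{-5}$ for all $j\le n$. By Lemmas \ref{growth} and \ref{mart}, this fails with probability $O(\log^{-2}R+NR^{-3})$. So it is enough to count regular times.

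Fix $a\in[0,L)$, and let $t_0=0$ and $t_i=a+(i-1)L$ for $i\ge1$. We apply Lemma \ref{krylov}, with $D=2k$, to the indices $i$ with $t_i<N$. The partitions are $\FF_{t_i}$, and the martingale has increments
$$\Delta_i:=(M_{t_{i+1}}-M_{t_i})\,1_{\{|I_{t_i}|\ge R^{-5}\}} .$$
Let $E_0=\emptyset$. For $i\ge1$, let $E_i$ be the event that $t_i$ is regular and $d_{t_i}\in\BB_m$. We check the hypotheses with $b=C\log^2R$.

(a) By Lemma \ref{mart}(b), the conditional $L^4$-norm of $\Delta_i$ is $O(\log R)$.

(b) Condition on an atom of $E_i$. After $L/3$ further steps the height lies between $R/2$ and $2R$, and by \eqref{long} the interval has length at least $\eta$ with probability at least $1/2$. By Proposition \ref{elliptic}, $Y=\ip e{\Delta_i}$ satisfies $\E Y^2\ge c$. By H\"older's inequality,
$$\E|Y|\ge(\E Y^2)^{3/2}(\E Y^4)^{-1/2}\ge c/\log^2R .$$

(c) By Lemma \ref{dict}, the values of $d_{t_i}$ on $E_i$ are $cr^{-2k}$-separated, and $cr^{-2k}\le1/R\le\beta^{-2m}$. By Lemma \ref{good}(a), there are at most $C_pm^{-p}r^{2k}$ of them. Each determines $S_{t_i}$, and on $E_i$ we have $X_i=M_{t_i}-M_0=S_{t_i}+O(\log R)$. So we may take $K=C_pm^{-p}(r\,b\log R)^{2k}$.

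The number of indices is comparable to $N/L$. The bound in Lemma \ref{krylov} is therefore at most $C_p(\log R)^{C-p}$, where the exponent $C$ does not depend on $p$. Choosing $p$ large and averaging over $a$, we obtain \eqref{avoid}.

Call $n$ \emph{bad} if $d_n\in\BB_m$ or $|I_n|<m^{-1/10}$. By \eqref{avoid} and \eqref{long}, there is a residue class modulo $m$ along which the average probability of being bad tends to zero. Cut $[0,N)$ at the times in this class. By orthogonality, $\E\ip e{M_N-M_0}^2$ is the sum of the contributions of the blocks. The blocks starting before time $C\log R$, and the last block, contribute $O(\log^2R)$.

Consider any other block, starting at time $n$. If $n$ is not bad, its conditional contribution is within $\varepsilon m/2$ of $2mQ(e)$, by Lemma \ref{good}(b). In any case it is at most $C(m+\lambda_n^2)$, and $\E\lambda_n^2\le C$. Hence
$$\big|\E\ip e{M_N-M_0}^2-2NQ(e)\big|\le\varepsilon N/2+o(N).$$
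Finally, $\|M_N-M_0-S_N\|_2=O(\log R)$.
\end{proof}

\section{The measure of the bifurcation set}\label{main}

We now return to parameter space and prove Theorem \ref{mth}. From here on we assume $k\ge2$.

\subsection{Transience}

Call an atom of $\FF^*_n$ \emph{ample} if its height $R=|\zeta(d_n^*)|$ is positive and satisfies $|I_n^*|\ge R^{-2}$ and $n\ge2R^{3/2}$. We use a Lyapunov function, as in Lamperti's transience criterion \cite{Lam}.

\begin{proposition}\label{escape}
There is $C_1$ such that on every ample atom of height $R$, the height of $d_n^*$ tends to infinity with conditional probability at least $1-C_1/R$.

The same holds for $d_n$, for every fixed $\alpha$ and every segment $(I,d)$ with $d\in\Lambda$ of height $R$ and $|I|\ge R^{-2}$.
\end{proposition}

\begin{proof}
Fix $\alpha_0$. With $\sigma_j$ as in Lemma \ref{single}, put
$$\|z\|^2:=\sum_j|z_j|^2/\sigma_j^2,\qquad V(z):=\min(1,\|z\|^{-1}).$$
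Then $V(\omega z)=V(z)$. In the coordinates $z_j/\sigma_j$, the Laplacian of $\|z\|^{-1}$ is $-(2k-3)\|z\|^{-3}$, which is negative because $k\ge2$.

In the setting of Theorem \ref{homog}, the matrix of second moments of $S_N$ in these coordinates is $2N(\mathrm{Id}+O(\varepsilon))$. By Lemma \ref{mart}, $|\E S_N|\le C\log R$ and $\|S_n\|_p\le C_pR^{3/4}$ for $n\le N$. In particular,
\begin{equation}\label{maxS}
\PP\big(\max_{n\le N}|S_n|>R/10\big)\le C_pR^{-p}\qquad\text{for every }p .
\end{equation}
Expand $V(\zeta(d_N))=V(\zeta(d)+S_N)$ to second order and take expectations. The linear term is $O(R^{-2}\log R)$. By \eqref{maxS}, the remainder is $O(N^{3/2}R^{-4})=O(R^{-7/4})$. If $\varepsilon$ is small, the quadratic term is at most $-cNR^{-3}$. Thus, for suitable $\mathcal U$ and $R_0$,
\begin{equation}\label{lyap}
\E\,V(\zeta(d_N))\le V(\zeta(d))-cR^{-3/2}.
\end{equation}

Finitely many sets $\mathcal U$ cover the circle of parameters. An ample atom of large height is short, so it lies in one of them, and we use the corresponding $V$ and $R_0$. For bounded heights the statement is empty if $C_1$ is large.

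From an ample atom of $\FF_n^*$ of height $R\ge R_0$, advance to time $n+N$, where $N=\lfloor R^{3/2}\rfloor$. Say that this step \emph{succeeds} if the height stays within $R/10$ of $R$ throughout and $|I^*_{n+N}|\ge2R^{-2}$. The new atom is then ample, since $2R^{-2}\ge(0.9R)^{-2}$ and $n+N\ge2(1.1R)^{3/2}$. The error in Lemma \ref{freeze} is at most $CR^2\beta^{-N}$. Hence \eqref{maxS} and \eqref{lyap} hold in parameter space as well. Together with Lemma \ref{growth}, this shows that the step fails with probability $O(R^{-2})$.

Repeat such steps, and stop as soon as one fails or ends at a height below $R_0$. Let $R^{(i)}$ be the height after $i$ steps. Let $W_i$ be the value of $V$ at that moment, replaced by $1$ after a failure, and kept constant after stopping. If $R_0$ is large, then before stopping the conditional expectation of $W_{i+1}$ is at most $W_i-c\,(R^{(i)})^{-3/2}$.

So $W_i$ is a non-negative supermartingale with $W_0\le C/R$. Upon stopping it is at least $\min_{|z|\le R_0}V(z)>0$. Thus we stop with probability at most $C_1/R$. If we never stop, then $\sum_i(R^{(i)})^{-3/2}<\infty$ almost surely, so the height tends to infinity.

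For fixed $\alpha$ the proof is the same, without Lemma \ref{freeze}.
\end{proof}

\subsection{Monodromy}

The walk $\zeta(d_n^*)$ starts at the origin, and a priori it might always be absorbed before it travels far. To exclude this, we let $\alpha$ go once around the circle.

\begin{proposition}\label{mono}
The integrals $\int_0^1|\zeta(d_n^*(\alpha))|\,d\alpha$ do not tend to zero.
\end{proposition}

\begin{proof}
Suppose that they do. Let $z=r/\omega_1$ with $0<r<1$, and consider the kneading series $D_\alpha(z):=\sum_{n\ge0}d_n^*(\alpha)z^n$. If $\zeta_1$ is the first coordinate of $\zeta$, the recursion in Lemma \ref{dict}(a) gives
$$D_\alpha(z)=(z^{-1}-\omega_1)\sum_{n\ge1}\zeta_1(d_n^*)z^n .$$
Since $|z^{-1}-\omega_1|=(1-r)/r$, it follows that
\begin{equation}\label{vanish}
\lim_{r\to1}\int_0^1|D_\alpha(r/\omega_1)|\,d\alpha=0 .
\end{equation}

Put $t_*:=1/(\beta-1)$. For $0\le t\le t_*$ let $\alpha(t):=(\beta-1)t$ and
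$$x_n(t):=T^n_{\alpha(t)}(x-t\bmod1).$$
By induction, $x_n(t)$ is piecewise affine in $t$ with slope $-1$. It can jump only when some $x_j(t)$, $j\le n$, reaches $0$ and reappears at $1$. If $\alpha(t)\notin\Q(\beta)$, then no forward image of $0$ or $1$ equals $0$. In that case $j$ is unique, and the jump is $d^*_{n-j}(\alpha(t))$. So for all but countably many $x$,
\begin{equation}\label{jumps}
x_n(t_*)-x_n(0)=-t_*+\sum_{j\le n}\ \sum_{t\,:\,x_j(t)=0}d^*_{n-j}(\alpha(t)).
\end{equation}

Let $f\in BV$ have integral zero, and put $f_t(x):=f(x+t)$. We use right-continuous versions. The set $\{(x,t):x_j(t)=0\}$ is a finite union of pieces of lines $\beta^jx-t=\text{const}$. Changing variables from $x$ to $t$ on each piece,
$$\int_0^1f(x)\sum_{t\,:\,x_j(t)=0}d^*_{n-j}(\alpha(t))\,dx=\int_0^{t_*}d^*_{n-j}(\alpha(t))\,\big(\LL^j_{\alpha(t)}f_t\big)(0)\,dt .$$
Multiply \eqref{jumps} by $z^nf(x)$, integrate, and sum over $n$. Since $T_{\alpha(t_*)}=T_0$, we obtain
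$$\int_0^1x\,\big[(1-z\LL_0)^{-1}(f_{t_*}-f)\big](x)\,dx
=\int_0^{t_*}D_{\alpha(t)}(z)\,\big[(1-z\LL_{\alpha(t)})^{-1}f_t\big](0)\,dt .$$
By \eqref{vanish} and Lemma \ref{resolvent}, the right side tends to zero as $r\to1$. Hence the first coordinate $\Phi_1$ of $\Phi$, for the map $T_0$, satisfies $\Phi_1(f_{t_*})=\Phi_1(f)$ whenever $\int f=0$.

As $t_*$ is irrational, the averages $\frac1l\sum_{i<l}f_{it_*}$ tend to zero in $L^1$, and they are bounded in $BV$. By \eqref{phi}, $\Phi_1(f)=0$. So for the segment $([0,1],0)$, the first coordinate of the martingale $A_n$ is constant. By Lemma \ref{mart}(a), the first coordinate of $F_n$ is then bounded in $L^2$. This contradicts $\sigma_1>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth}]
If some ample atom has height at least $2C_1$, then at least half of it lies in $\EE_\beta$, by Proposition \ref{escape}.

Suppose there is no such atom, and put $R_n:=|\zeta(d_n^*)|$. Then for $n\geq 1$, almost everywhere,
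$$R_n\le2C_1+|I_n^*|^{-1/2}+R_n\,1_{\{R_n>(n/2)^{2/3}\}} .$$
The second term is bounded in $L^2$ by Lemma \ref{growth}. The third has second moment at most $(n/2)^{-4}\,\E R_n^8$, which is bounded by Corollary \ref{eight}. So the $R_n$ are uniformly integrable. If $\EE_\beta$ had measure zero, then $R_n$ would tend to zero almost everywhere, hence in $L^1$. This contradicts Proposition \ref{mono}.
\end{proof}

\subsection{Invariant densities and carries}\label{cons}

We end with two consequences, both for Salem numbers $\beta$ of degree at least $6$. Up to normalisation, the invariant density of $T_\alpha$ is
$$\sum_{n\ge0}\beta^{-n}\big(1_{[0,\,T^n_\alpha(1))}-1_{[0,\,T^n_\alpha(0))}\big)$$
(see \cite{FL}). If $\alpha\in\EE_\beta\setminus\Q(\beta)$, the points $T_\alpha^n(0)$ and $T^n_\alpha(1)$, $n\geq 0$, are all distinct, because those with index $n$ lie in $s_n\alpha+\Z[\beta]$. So no jumps cancel, and Theorem \ref{mth} gives

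\begin{corollary}
For a set of parameters $\alpha$ of positive measure, the invariant density of $T_\alpha$ has infinitely many discontinuities.
\end{corollary}

The second part of Proposition \ref{escape} concerns a single map, for instance the greedy $\beta$-transformation $T_0$. If the digits of $x$ and $x+d$ eventually agree, then $d_n$ is eventually zero. Therefore

\begin{corollary}
Let $\alpha$ be arbitrary, and let $d\in\Lambda\cap(0,\frac12]$. The set of $x\in[0,1-d]$ such that $x$ and $x+d$ differ in only finitely many digits has measure at most $C/|\zeta(d)|$.
\end{corollary}

\end{document}
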